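# Survival of critical multitype branching processes in random environment under Spitzer's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Galton–Watson process $(Z_n)$ with several types in an i.i.d. environment, with mean operators $(M_n)$. Under a Doeblin-type assumption, Spitzer's condition for $\log\|M_0\cdots M_{n-1}\|$ and a logarithmic moment condition on the offspring laws, we prove that
$$\mathbb P_x[Z_n\neq0]\sim\theta(x)\,n^{\rho-1}\ell(n),\qquad 0<\theta(x)<\infty,$$
where $\ell$ is an explicit slowly varying function. This is the multitype counterpart of a theorem of Afanasyev, Geiger, Kersting and Vatutin. The mean operators need not share an eigenvector, they may have zero entries, $\log\|M_0\|$ need not be integrable, and the set of types may be infinite. When $\log\|M_0\|$ has finite variance, we obtain the equivalent $\theta(x)/\sqrt n$ under second logarithmic moments only. The proof rests on an exact renewal structure and a Spitzer formula for products of random positive operators. These also give the probability that such a product stays above a fixed level.

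## 1. Introduction

### 1.1. General introduction

The survival probability of a critical branching process in random environment was first estimated by Kozlov [Koz76]. With a single type, the logarithm $S_n$ of the mean population size given the environment is a random walk. When this walk is centered with finite variance, the survival probability is equivalent to $\theta/\sqrt n$, under a moment condition on the offspring laws [Koz76, GK00]. Afanasyev, Geiger, Kersting and Vatutin [AGKV05] then showed that the variance plays no essential role. They replaced it by Spitzer's condition
$$\frac1N\sum_{n\le N}\mathbb P[S_n>0]\longrightarrow\rho\in(0,1),$$
and proved that the survival probability is regularly varying with index $\rho-1$. Their proof uses the fluctuation identities of random walks.

With several types, the walk is replaced by $S_n=\log\|M_0\cdots M_{n-1}\|$, where the $M_n$ are the mean matrices [AK71, Kap74]. Its increments are not exchangeable, and the fluctuation identities are lost. Two situations have been treated.

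- If all the matrices have a common deterministic positive eigenvector, their Perron roots define a random walk, and Spitzer's condition can be handled [Dya07].
- Without a common eigenvector, the rate $n^{-1/2}$ was obtained by Le Page, Peigné and Pham [LPP18] and by Vatutin and Dyakonova [VD18]. These works assume an exponential moment for $\log\|M_0\|$, and that the entries of $M_0$ are comparable up to a deterministic factor.

The second group of results relies on conditioned limit theorems for matrix products [GLP17, Pha18]; see also [PP24]. These theorems use martingale and Brownian approximations, in the spirit of [DW15], so they require finite variance. To our knowledge, the multitype analogue of the theorem of [AGKV05] has remained open, even for positive $2\times2$ matrices with $\log\|M_0\|$ in a non-Gaussian stable domain of attraction.

We prove this analogue, for a finite or infinite set of types. The slowly varying correction is given by Spitzer's classical formula, in which the random walk is replaced by the logarithm of the *spectral radius* of the product.

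The method is as follows. The smallest row sum of a product of positive operators is supermultiplicative, and this alone makes certain backward ladder times an exact renewal process. A Doeblin-type assumption compares the smallest row sum with the norm after some recognizable blocks of the environment. A cyclic argument then expresses the renewal function through the spectral radius, up to a summable error. Finally, a renewal-reward computation gives the asymptotics of a large class of decreasing functionals, which includes the survival probability.

### 1.2. Framework and notations

Let $\mathbb X$ be a measurable space of types and $E$ a measurable space of environments. The environment $\xi=(\xi_n)_{n\ge0}$ is an i.i.d. sequence in $E$, with marginal law $\mathcal P$. We write $\mathcal F_n=\sigma(\xi_0,\dots,\xi_{n-1})$, and $\vartheta$ for the shift.

Given $\xi$, individuals reproduce independently. An individual of type $x$ in generation $n$ has finitely many children, whose number and types have a law depending measurably on $(\xi_n,x)$. The point measure of the types in generation $n$ is $Z_n$, and its mass is $|Z_n|$. Under $\mathbb P_x$ we have $Z_0=\delta_x$.

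Let $M_n(x,A)$ be the mean number of children with type in $A$ of a parent of type $x$ in environment $\xi_n$. For $k\le n$ we set
$$M_{k,n}=M_k\cdots M_{n-1},\qquad m_{k,n}=M_{k,n}\mathbf 1,\qquad \|M_{k,n}\|=\sup_x m_{k,n}(x),$$
with $M_{k,k}=\mathrm{Id}$. The spectral radius is $\varrho(M)=\lim_j\|M^j\|^{1/j}$. Suprema and infima over $\mathbb X$ are assumed to be measurable, which is automatic if $\mathbb X$ is countable. Define
$$S(k,n)=\log\sup_x m_{k,n}(x),\qquad I(k,n)=\log\inf_x m_{k,n}(x),$$
$$S_n=S(0,n),\qquad X_n=S(n,n+1),\qquad \kappa_n=S(n,n+1)-I(n,n+1).$$
For $k\le l\le n$ we have $m_{k,l}\inf m_{l,n}\le m_{k,n}\le m_{k,l}\sup m_{l,n}$. Hence
$$I(k,n)\ge I(k,l)+I(l,n),\qquad S(k,l)+I(l,n)\le S(k,n)\le S(k,l)+S(l,n).\tag{1.1}$$
Finally, let
$$\eta_0=\frac{\sup_x\mathbb E_x\big[|Z_1|(|Z_1|-1)\,\big|\,\xi\big]}{\inf_x m_{0,1}(x)^2},\qquad \zeta_0=\kappa_0+\log(1+\eta_0),$$
and $\eta_n=\eta_0\circ\vartheta^n$, $\zeta_n=\zeta_0\circ\vartheta^n$. The letter $C$ denotes finite constants whose value may change.

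### 1.3. Assumptions

**A1.** Almost surely, $0<\inf_x m_{0,1}(x)\le\sup_x m_{0,1}(x)<\infty$.

After removing a null set from $E$, we may assume that this holds everywhere.

**A2.** There are $r\ge1$, $c<\infty$ and $B\subset E^r$ with $\mathcal P^{\otimes r}(B)>0$ such that, almost surely on $\{(\xi_0,\dots,\xi_{r-1})\in B\}$,
$$I(0,n)\ge S(r,n)-c\qquad\text{for all }n\ge r.$$

If $\mathbb X$ is finite, A2 holds as soon as some product $M_{0,r}$ has only positive entries with positive probability. In general it follows from a Doeblin minoration, as explained in Section 5. Criticality is expressed by Spitzer's condition.

**A3.** There is $\rho\in(0,1)$ such that $N^{-1}\sum_{n\le N}\mathbb P[S_n>y]\to\rho$ for every $y\in\mathbb R$.

With one type, this is equivalent to the usual condition at $y=0$.

## 2. Statement of the results and structure of the paper

### 2.1. Main results

Set
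$$p_n=\mathbb P[\varrho(M_{0,n})>1],\qquad \ell(y)=\exp\Big(\sum_{n\ge1}\frac{p_n-\rho}{n}\Big(1-\frac1y\Big)^n\Big),\quad y\ge1.$$
We call a sequence $(q_n)_{n\ge0}$ of functions of $\xi$ a *survival functional* if $q_n$ is $\mathcal F_n$-measurable and, for some constant $C$,
$$0\le q_{n+1}\le q_n\le C\min_{0\le k\le n}\|M_{0,k}\|.$$
Its limit is denoted by $q_\infty$. Our first result involves no moment assumption.

**Theorem 2.1.** *Assume A1, A2 and A3. Then $\ell$ is slowly varying, and there is a measure $\mathbb Q$ on $E^{\mathbb N}$, satisfying $\mathbb Q=\mathcal P\otimes\mathbb Q$, with the following properties.*

*i) For every survival functional,*
$$\lim_{n\to\infty}\frac{\mathbb E[q_n]}{n^{\rho-1}\ell(n)}=\mathbb Q[q_\infty]<\infty.$$

*ii) The function $v(a)=\mathbb Q[\inf_n S_n\ge-a]$, $a\ge0$, is finite, nondecreasing and subadditive. Moreover $v(1)>0$ and $\mathbb E[v(X_0^+)]<\infty$.*

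*iii) There is $a_0$ such that, for every $a\ge a_0$ and every probability measure $\mu$ on $\mathbb X$,*
$$\mathbb P\Big[\min_{k\le n}\log\mu(m_{0,k})\ge-a\Big]\sim V(\mu,a)\,n^{\rho-1}\ell(n),\qquad 0<V(\mu,a)<\infty.$$

Assertion i) applies to the quenched survival probability. To ensure that the limit is positive, we need one more assumption.

**A4.** $\mathbb E[\zeta_0^2]<\infty$ and $\mathbb E[\zeta_0\,v(X_0^+)]<\infty$.

By ii), A4 holds if $\mathbb E[\zeta_0^2]<\infty$ and either $\mathbb E[\zeta_0X_0^+]<\infty$ or $\mathbb E[\zeta_0\mid X_0]$ is bounded. It has the same form as the moment assumption of [AGKV05], which uses a truncated second moment and the exponents $1/\rho+\varepsilon$ and $1+\varepsilon$.

**Theorem 2.2.** *Assume A1 to A4. There is a function $\theta$ on $\mathbb X$, bounded away from $0$ and $\infty$, such that for every $x\in\mathbb X$,*
$$\mathbb P_x[Z_n\ne0]\sim\theta(x)\,n^{\rho-1}\ell(n).$$
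*Moreover, if the event $A$ depends on finitely many environments and generations, then*
$$\lim_{n\to\infty}\mathbb P_x[A\mid Z_n\neq0]=\frac1{\theta(x)}\,\mathbb Q\Big[\mathbb P_x\big[A,\ Z_k\neq0\text{ for all }k\,\big|\,\xi\big]\Big].$$

The last theorem reduces A3 to classical conditions.

**Theorem 2.3.** *Assume A1, A2 and $\mathbb E[\kappa_0^2]<\infty$. Then $\gamma=\lim_n n^{-1}\mathbb E[X_0+\dots+X_{n-1}-S_n]$ exists and is finite.*

*i) If $\mathbb E[X_0^2]=\infty$, then A3 holds if and only if the random walk with increments $X_n-\gamma$ satisfies Spitzer's condition with the same $\rho\in(0,1)$.*

*ii) If $\mathbb E[X_0^2]<\infty$, then $\sigma^2=\lim_n n^{-1}\operatorname{Var}S_n$ exists. If moreover $\sigma>0$ and the Lyapunov exponent $\lambda=\mathbb E[X_0]-\gamma$ is zero, then A3 holds with $\rho=1/2$, and $\ell$ has a finite positive limit.*

### 2.2. Structure of the paper

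Section 3 proves Theorems 2.1 and 2.2. The renewal structure is built in Subsections 3.1 and 3.2, and its generating function is computed in Subsection 3.3. Subsection 3.4 constructs $\mathbb Q$, and Subsection 3.5 treats the branching process. Theorem 2.3 is proved in Section 4. Section 5 applies the results to finite and infinite sets of types.

## 3. Proofs

### 3.1. Markers and bounded distortion

This subsection uses only A1 and A2. Shrink $B$ so that $I(0,k)$ and $S(0,k)$, $k\le r$, are bounded on it. Since $S(0,n)\le S(0,r)+S(r,n)$, we can enlarge $c>0$ so that, almost surely on $\{(\xi_0,\dots,\xi_{r-1})\in B\}$,
$$S(0,n)-I(0,n)\le c\ \ (n\ge0),\qquad |I(0,k)|,\ |S(0,k)|\le c\ \ (k\le r).\tag{3.1}$$

We add to each $\xi_n$ an independent fair bit, which has no effect on reproduction. We also require that the bits of an element of $B$ be $(1,0,\dots,0)$. We keep the same notation for the enlarged space. The measure of Theorem 2.1 will be obtained by forgetting the bits.

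An index $t$ is a *marker* if $(\xi_t,\dots,\xi_{t+r-1})\in B$. It is a marker *in $[k,n)$* if moreover $k\le t$ and $t+r\le n$. Because of the bits, distinct markers are at distance at least $r$. A finite sequence in $E$ is called a *word*, and we use the same terminology and notation for words.

Let $T$ be $r$ plus the first marker $t\ge1$. It is a stopping time. Set $D_k=\sup_{n\ge k}\big(S(k,n)-I(k,n)\big)$. By (1.1), $S-I$ is subadditive, so (3.1) gives
$$\max(D_0,D_1)\le c+\sum_{i<T}\kappa_i.\tag{3.2}$$

**Lemma 3.1.** *For measurable $Y,Y':E\to[0,\infty)$,*
$$\mathbb E\Big[\sum_{i,j<T}Y(\xi_i)Y'(\xi_j)\Big]\le C\big(\mathcal P(YY')+\mathcal P(Y)\mathcal P(Y')\big).$$

*Proof.* Let $k=\max(i,j)$. On $\{T>k\}$, none of the blocks $[hr,(h+1)r)\subset[r,k)$ carries an element of $B$. At least $\lfloor k/r\rfloor-3$ of these blocks contain neither $i$ nor $j$. By independence, the term $(i,j)$ is at most $C\beta^{k}\,\mathbb E[Y(\xi_i)Y'(\xi_j)]$ for some $\beta<1$. It remains to sum over $i$ and $j$. ∎

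### 3.2. A renewal structure

For the rest of Section 3 we also assume A3. For $k<n$, we write $k\to n$ if

- $k$ is a marker in $[k,n)$, and
- $I(k,t)>0$ for $t=n$ and for every marker $t>k$ in $[k,n)$.

This relation depends only on $\xi_k,\dots,\xi_{n-1}$. A word of length $n$ is *good* if $0\to n$. It is a *ladder word* if it is good and no $l\in(0,n)$ satisfies $l\to n$. It is *residual* if no $k\in[0,n)$ satisfies $k\to n$. The empty word is residual.

**Lemma 3.2.** *If $k<l<n$ and $l\to n$, then $k\to n$ if and only if $k\to l$. Consequently, every word has a unique factorization $w_0w_1\cdots w_j$, $j\ge0$, where $w_0$ is residual and $w_1,\dots,w_j$ are ladder words. If the word has length $n$, the starting indices of these ladder words are exactly the $k$ such that $k\to n$.*

*Proof.* Since $l$ is a marker, a marker in $[k,n)$ is either a marker in $[k,l)$ or a marker in $[l,n)$. Thus $k\to n$ implies $k\to l$. The converse follows from $I(k,t)\ge I(k,l)+I(l,t)$ for $t\ge l$.

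Cutting a word at all $k$ such that $k\to n$ therefore gives a factorization of the required form. Conversely, given such a factorization, apply the equivalence successively from the last factor to the first. This shows that its cuts are exactly these indices. ∎

Equip the set of words with the measure $\sum_{n\ge0}\mathcal P^{\otimes n}$. Let $\pi$ and $\iota$ be its restrictions to ladder words and to residual words. Extend $\xi$ to negative times. The $\pi$-mass of the words of length $n$ is the probability that $n$ is the smallest $k$ with $-k\to0$. Hence $\pi$ has mass at most $1$. Writing $|w|$ for the length, we set
$$\varphi(s)=\pi\big[s^{|w|}\big],\qquad U(s)=\frac1{1-\varphi(s)},\qquad 0<s<1.$$

For $a\ge0$, let $H(a)$ be the set of words $w$ such that $S(0,t)\ge-a$ for $t=|w|$ and for every marker $t$ of $w$. The next lemma shows that such a word can be made good at a bounded cost.

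**Lemma 3.3.** *Let $a\ge0$.*

*i) There are $R\ge1$ and a set $W\subset E^R$ of positive probability, on which $S(0,R)$ is bounded, with the following property. Almost surely, if $(\xi_0,\dots,\xi_{R-1})\in W$ and $(\xi_R,\dots,\xi_{n-1})\in H(a)$, then $0\to n$ and $I(0,n)>c$.*

*ii) The following quantity is finite:*
$$f(a)=\sum_{n\ge0}\mathbb P\big[(\xi_0,\dots,\xi_{n-1})\in H(a),\ \text{no }l\in(0,n)\text{ has both }l\to n\text{ and }I(l,n)>c\big].$$
*In particular, $\iota(H(a))\le f(a)<\infty$.*

*Proof.* By A3 there are $h\ge1$ and $A<\infty$ with $\mathbb P[a+3c<S_h\le A]>0$. Let $W$ consist of the words made of three parts: an element of $B$, then $h$ letters with zero bits whose product has log-norm in $(a+3c,A]$, then another element of $B$. Thus $R=2r+h$.

The only markers before $R$ are $0$ and $r+h$. By A2, $I(0,r+h)>a+2c$. If $t=n$, or if $t$ is a marker in $[R,n)$, a second use of A2 gives
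$$I(0,t)\ge I(0,r+h)+S(R,t)-c>c.$$
This proves i).

For ii), let $C_k=\{-k\to0,\ I(-k,0)>c\}$. Let $A_k$ be the event that $(\xi_{-k},\dots,\xi_{-1})\in H(a)$ and that no $C_i$ with $0<i<k$ occurs. Then $f(a)=\sum_k\mathbb P[A_k]$. Set
$$A_k'=A_k\cap\{(\xi_{-k-R},\dots,\xi_{-k-1})\in W\}.$$
By i), $A_k'$ implies $C_{k+R}$, which excludes $A_{k'}$ for all $k'>k+R$. At most $R+1$ of the events $A_k'$ can therefore occur. By independence, $\mathcal P^{\otimes R}(W)f(a)\le R+1$. ∎

### 3.3. Spitzer's formula

We now adapt the cyclic argument of Spitzer [Spi56] and Feller [Fel71, Chapter XII]. The *rotations* of $(\xi_0,\dots,\xi_{n-1})$ are the $n$ words $(\xi_k,\dots,\xi_{n-1},\xi_0,\dots,\xi_{k-1})$, $0\le k<n$. They all have the same law, and their products have the same spectral radius. Let $G_n$ be the event that some rotation is good.

**Lemma 3.4.** *If $F\ge0$ is a measurable function of words which is invariant under rotation, then*
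$$\sum_{n\ge1}\frac{s^n}{n}\,\mathbb E\big[F(\xi_0,\dots,\xi_{n-1});G_n\big]=\sum_{j\ge1}\frac1j\,\pi^{\otimes j}\big[F(w_1\cdots w_j)\,s^{|w_1|+\dots+|w_j|}\big].\tag{3.3}$$

*Proof.* Take a good word of length $n$ and extend it periodically, so that $0$ and $n$ are markers. Let $0<l<n$.

If $l\to l+n$, then $l\to n$, because $n$ is a marker in $[l,l+n)$. Conversely, if $l\to n$, then $0\to l$ by Lemma 3.2. This means that $n\to n+l$, and the same lemma gives $l\to l+n$.

A good word with $j$ ladder factors therefore has exactly $j$ good rotations. Let $J$ be the number of good rotations of $(\xi_0,\dots,\xi_{n-1})$. By symmetry, $\mathbb E[F;G_n]=n\,\mathbb E[F/J;\,0\to n]$, and (3.3) follows from Lemma 3.2. ∎

**Proposition 3.5.** *We have $G_n\subset\{\varrho(M_{0,n})>1\}$ and*
$$b:=\sum_{n\ge1}\frac{p_n-\mathbb P[G_n]}{n}<\infty.\tag{3.4}$$
*The function $\ell$ is slowly varying, and as $s\uparrow1$,*
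$$U(s)\sim e^{-b}(1-s)^{-\rho}\,\ell\Big(\frac1{1-s}\Big).\tag{3.5}$$
*In particular, $\pi$ is a probability measure.*

*Proof.* The product $M$ of a good word satisfies $\inf M\mathbf 1>1$, so $\varrho(M)>1$. This gives the inclusion.

Suppose that $\varrho(M_{0,n})>1$ and that there is a marker in $[0,n)$. Extend the word periodically. We claim that some marker $k$ satisfies
$$S(k,t)\ge0\quad\text{for all markers }t\in(k,k+n].\tag{3.6}$$
Otherwise we could build markers $k_0<k_1<\cdots$ with $S(k_i,k_{i+1})<0$. Two of them would be congruent modulo $n$. By (1.1), a power of a rotated product would then have norm less than $1$, which is impossible.

Suppose now that (3.6) holds with $k=0$ and that $G_n$ fails. The word belongs to $H(0)$, and (3.1) gives $I(0,t)\ge-c$ at all markers $t\le n$. Assume that some $l\in(0,n)$ has $l\to n$ and $I(l,n)>c$. For every marker $t\le l$ we would have
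$$I(l,n+t)\ge I(l,n)+I(0,t)>0,$$
so the rotation starting at $l$ would be good. Hence there is no such $l$.

Summing over the $n$ possible positions of $k$, and then over $n$, we obtain
$$b\le\sum_{n\ge1}\frac1n\,\mathbb P[\text{no marker in }[0,n)]+f(0)<\infty.$$

With $F=1$, (3.3) reads $\log U(s)=\sum_n s^n\,\mathbb P[G_n]/n$. Together with (3.4), this proves (3.5).

Next,
$$S_n-D_0\le I(0,n)\le\log\varrho(M_{0,n})\le S_n.\tag{3.7}$$
Thus $\mathbb P[S_n>y]-\mathbb P[D_0>y]\le p_n\le\mathbb P[S_n>0]$ for all $y$. Since $D_0$ is finite almost surely, A3 shows that $p_n\to\rho$ in the Cesàro sense, hence in the Abel sense. With $s=1-1/y$,
$$\frac{y\,\ell'(y)}{\ell(y)}=(1-s)\sum_{n\ge1}(p_n-\rho)s^{n-1}\longrightarrow0.$$
So $\ell$ is slowly varying. Finally $U(s)\to\infty$ because $\rho>0$, and therefore $\pi$ has mass $1$. ∎

### 3.4. Proof of Theorem 2.1

Consider sequences of words $(w_0,w_1,\dots)$ under the measure $\mathbb Q_0=\iota\otimes\pi^{\otimes\mathbb N}$. Let $\xi=w_0w_1w_2\cdots$ be their concatenation, and set $n_j=|w_0|+\dots+|w_j|$. We define $\mathbb Q$ as the image of $e^{-b}\Gamma(\rho)^{-1}\mathbb Q_0$ by $\xi$.

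Concatenating backward ladder excursions is Tanaka's construction of a walk conditioned to stay positive [Tan89]. The measure $\mathbb Q$ plays the role of the penalisation measure of [NRY09].

Adding a letter in front of a residual word produces exactly the nonempty residual words and the ladder words. Writing $\iota=\delta_\emptyset+\iota'$, this says that $\mathcal P\otimes\iota=\iota'+\pi$. After concatenation with $\pi^{\otimes\mathbb N}$, we get
$$\mathbb Q=\mathcal P^{\otimes k}\otimes\mathbb Q\qquad(k\ge1).\tag{3.8}$$
The measure $\mathbb Q$ is a countable sum of finite measures, so Tonelli's theorem applies to (3.8). We shall use three facts.

- By summing over its values, $k$ can be replaced in (3.8) by a stopping time, on the event where this time is finite.
- The $\mathbb P$-null sets of each $\mathcal F_k$ are $\mathbb Q$-null.
- There are $\mathbb Q$-a.e. infinitely many markers. Hence $T<\infty$ and (3.2) hold $\mathbb Q$-a.e.

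**Proof of assertion i).** Let $\tau_a=\inf\{n:S_n<-a\}$ and $U_a(s)=\sum_n s^n\,\mathbb P[\tau_a>n]$. By (1.1), $\tau_{a+a'}\le\tau_a+\tau_{a'}\circ\vartheta^{\tau_a}$. Hence
$$U_{a+a'}\le U_a+U_{a'}.\tag{3.9}$$
For any survival functional, Lemma 3.2 gives
$$\sum_{n\ge0}s^n\,\mathbb E[q_n]=\sum_{j\ge0}\mathbb Q_0\big[q_{n_j}s^{n_j}\big]\le\mathbb Q_0[q_{n_0}]\,U(s).\tag{3.10}$$
In particular, $U_a\le f(a)U$. Let $A(s)$ be the left-hand side of (3.10) divided by $U(s)$. We show that $A(s)\to\mathbb Q_0[q_\infty]$.

Assume first that $q_n=0$ on $\{\tau_a\le n\}$, for some fixed $a$. Then $\mathbb Q_0[q_{n_0}]\le Cf(a)<\infty$. The variable $Y_s=(1-\varphi(s))\sum_j s^{n_j-n_0}$ does not depend on $w_0$, and its second moment under $\pi^{\otimes\mathbb N}$ is at most
$$2(1-\varphi(s))^2\sum_{j\ge0}(j+1)\varphi(s)^j=2.$$
For fixed $i$, independence gives
$$(1-\varphi(s))\sum_{j\ge i}\mathbb Q_0[q_{n_i}s^{n_j}]=\mathbb Q_0[q_{n_i}s^{n_i}].$$
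Since $q_\infty\le q_{n_j}\le q_{n_i}$ for $j\ge i$, it follows that
$$\big|A(s)-\mathbb Q_0[q_{n_i}s^{n_i}]\big|\le i\,(1-\varphi(s))\,\mathbb Q_0[q_{n_0}]+\mathbb Q_0\big[(q_{n_i}-q_\infty)Y_s\big].$$
By the Cauchy–Schwarz inequality, the last term is at most $\big(2\,\mathbb Q_0[q_{n_i}-q_\infty]\,\mathbb Q_0[q_{n_0}]\big)^{1/2}$. Letting $s\uparrow1$ and then $i\to\infty$ proves the claim in this case.

In general, apply this to $q_n\mathbf 1_{\{\tau_a>n\}}$ with $a$ an integer. We have
$$q_n\mathbf 1_{\{\tau_a\le n\}}\le C\sum_{j\ge a}e^{-j}\,\mathbf 1_{\{\tau_{j+1}>n\}}.$$
By (3.9), the truncation changes $A(s)$ by at most $Cf(1)\sum_{j\ge a}(j+1)e^{-j}$, uniformly in $s$. Moreover $q_\infty=0$ when $\inf_nS_n=-\infty$. Letting $a\to\infty$ gives $A(s)\to\mathbb Q_0[q_\infty]<\infty$.

We conclude with Karamata's theorem [Fel71, XIII.5]. It states that if $(u_n)$ is nonnegative and monotone and $\sum_n u_ns^n\sim K(1-s)^{-\rho}\ell(1/(1-s))$ with $K>0$, then $u_n\sim Kn^{\rho-1}\ell(n)/\Gamma(\rho)$. Together with (3.5), this proves i) when $\mathbb Q[q_\infty]>0$. When $\mathbb Q[q_\infty]=0$, use instead $ns^n\,\mathbb E[q_n]\le A(s)U(s)$ with $s=1-1/n$. ∎

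**Proof of assertion ii).** The indicators $\mathbf 1_{\{\tau_a>n\}}$ form a survival functional. Hence $v(a)$ is finite, and is a fixed multiple of $\lim_{s\uparrow1}U_a(s)/U(s)$. It is nondecreasing, and it is subadditive by (3.9). In particular, $v(a)\le C(1+a)$.

Let $K$ be the event that $S_t\ge0$ at every marker $t$. Let $K_n\in\mathcal F_n$ be the same event restricted to the markers in $[0,n)$. The event $K$ holds when $w_0$ is empty, and it implies $w_0\in H(0)$ because $n_0$ is a marker. Thus $0<\mathbb Q[K]<\infty$.

Suppose that $v(1)=0$. Then $v$ vanishes identically, and every $\tau_a$ is finite $\mathbb Q$-a.e. On $K$, each marker $t\ge\tau_a$ satisfies $S(\tau_a,t)\ge S_t-S_{\tau_a}\ge0$. Applying (3.8) at time $\tau_a$, we get
$$\mathbb Q[K]\le\mathbb P[K_{\tau_a},\ \tau_a<\infty]\;\mathbb Q[K].$$
Since $\rho<1$, some $S_h$ is negative with positive probability, and $h$ is independently a marker with positive probability. Hence $\mathbb P[K_{h+r}]<1$. For large $a$,
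$$\mathbb P[K_{\tau_a},\ \tau_a<\infty]\le\mathbb P[K_{h+r}]+\mathbb P[\tau_a<h+r]<1.$$
This is a contradiction, so $v(1)>0$.

Finally, suppose that $X_0\ge0$, that $1$ is a marker, and that $S(1+r,n)\ge-X_0$ for all $n\ge1+r$. By (1.1), A2 and (3.1), we have $S_n\ge X_0+I(1,n)\ge-c$ for all $n\ge1$. Thus (3.8) gives
$$\mathcal P^{\otimes r}(B)\,\mathbb E[v(X_0);X_0\ge0]\le v(c)<\infty.\qquad∎$$

**Proof of assertion iii).** Since $\log\mu(m_{0,k})\le S_k$, the indicators of the events in iii) form a survival functional. Since $\log\mu(m_{0,k})\ge S_k-D_0$, the limit given by i) is at least $\mathbb Q[\tau_1=\infty,\ D_0\le a-1]$. This is positive for large $a$, by ii). ∎

### 3.5. The branching process: proof of Theorem 2.2

We need the following counterpart of [AGKV05, Lemma 2.7].

**Lemma 3.6.** *Assume A4, and set $\Xi=3\sum_{i<T}\zeta_i$. Then, $\mathbb Q$-a.e. on $\{\tau_1=\infty\}$,*
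$$\sum_{k\ge0}\exp\big(\Xi\circ\vartheta^k-S_k\big)<\infty.$$

*Proof.* We first show that
$$\sum_{k\ge0}\mathbb P[\tau_1>k,\ S_k\le y]\le C(1+y),\qquad y\ge0.\tag{3.11}$$
By Lemma 3.3 i) with $a=1$, the sum is at most $C\sum_n\mathbb P[0\to n,\ I(0,n)\le y+C]$. For a ladder word $w$, let $g(w)=I(0,|w|)>0$. By Lemma 3.2 and (1.1), the last sum is at most
$$\sum_{j\ge1}\pi^{\otimes j}\big[g(w_1)+\dots+g(w_j)\le y+C\big].$$
This is the renewal function of a walk with positive i.i.d. steps, which grows at most linearly. This proves (3.11).

On $\{\tau_1=\infty\}$ we have $S(k,n)\ge-1-S_k$ for all $n\ge k$. By (3.8),
$$\mathbb Q\Big[\sum_k\min\big(1,e^{\Xi\circ\vartheta^k-S_k}\big);\ \tau_1=\infty\Big]\le\sum_k\mathbb E\big[\Phi(S_k);\ \tau_1>k\big],\tag{3.12}$$
where
$$\Phi(y)=\mathbb Q\big[\min(1,e^{\Xi-y});\ \inf_nS_n\ge-1-y\big].$$
Let $j\ge0$ and $2^j\le y+2<2^{j+1}$. Separate the cases $\Xi<2^{j-1}$ and $\Xi\ge2^{j-1}$, and apply (3.8) at time $T$ in the second case. This gives
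$$\Phi(y)\le e^{2-2^{j-1}}v(2^{j+1})+\mathbb E\big[v(2^{j+1}+S_T^+);\ \Xi\ge2^{j-1}\big].$$
By subadditivity, $v(2^{j+1}+S_T^+)\le C2^j+\sum_{i<T}v(X_i^+)$. By (3.11), the values of $y$ in this range carry weight at most $C2^j$ in (3.12). Summing over $j$, we bound (3.12) by
$$C\Big(1+\mathbb E[\Xi^2]+\mathbb E\Big[\Xi\sum_{i<T}v(X_i^+)\Big]\Big).$$
This is finite by Lemma 3.1, A4 and Theorem 2.1 ii). The truncated series in (3.12) therefore converges almost everywhere on $\{\tau_1=\infty\}$, and so does the original series. ∎

*Proof of Theorem 2.2.* Let $q_n(x)=\mathbb P_x[Z_n\ne0\mid\xi]$. It decreases with $n$ and is at most $m_{0,k}(x)$ for every $k\le n$, so it is a survival functional. Theorem 2.1 gives the asymptotics, with
$$\theta(x)=\mathbb Q[q_\infty(x)]\le\mathbb Q\big[\inf_ke^{S_k}\big]<\infty.$$

For the lower bound on $\theta$ we use the second moment method, as in [Agr75]. Classify the ordered pairs of distinct individuals of generation $n$ by the generation $k$ of their last common ancestor. This gives
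$$\mathbb E_x\big[|Z_n|(|Z_n|-1)\,\big|\,\xi\big]\le\sum_{k<n}m_{0,k}(x)\,\eta_k\,e^{2I(k,k+1)+2S(k+1,n)}.$$
Moreover, $m_{0,n}(x)\ge m_{0,k}(x)\,e^{I(k,k+1)+I(k+1,n)}$ and $m_{0,k}(x)\ge e^{S_k-D_0}$. By the Cauchy–Schwarz inequality and (3.2),
$$\frac1{q_n(x)}\le\frac1{m_{0,n}(x)}+\sum_{k<n}\frac{\eta_k\,e^{2D_{k+1}}}{m_{0,k}(x)}\le e^{D_0+2c}\sum_{k\ge0}\exp\big(\Xi\circ\vartheta^k-S_k\big).$$
The right-hand side depends neither on $n$ nor on $x$. By Lemma 3.6, it is finite on a set of $\mathbb Q$-measure at least $v(1)>0$. Hence $\inf_x\theta(x)>0$.

For the last statement, let $A\in\sigma(\xi_0,\dots,\xi_{k-1},Z_0,\dots,Z_k)$. Apply Theorem 2.1 to the survival functional equal to $q_n(x)$ for $n<k$ and to $\mathbb P_x[A,Z_n\ne0\mid\xi]$ for $n\ge k$. ∎

## 4. Sufficient conditions under moment assumptions

In this section we prove Theorem 2.3. Its assumptions, together with (3.2) and Lemma 3.1, give $D_0\in L^2$. By (1.1),
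$$0\le S(k,l)+S(l,n)-S(k,n)\le D_l.\tag{4.1}$$
We use the dyadic argument of Mathieu and Sisto [MS20].

**Lemma 4.1.** *If $0=t_0<\dots<t_k=n$, then $\sum_{i<k}S(t_i,t_{i+1})-S_n$ belongs to $L^2$, and its standard deviation is at most $4\|D_0\|_2\sqrt k$.*

*Proof.* Merge consecutive intervals in pairs, and repeat until one interval remains. The variable under study is the sum of the defects (4.1) created by these mergers. In round $i\ge1$ there are at most $k2^{1-i}$ mergers. Their defects depend on disjoint sets of letters, so they are independent. The standard deviation is therefore at most $\|D_0\|_2\sum_{i\ge1}(k2^{1-i})^{1/2}$. ∎

Let $e_n=\mathbb E[X_0+\dots+X_{n-1}-S_n]$. By (4.1), $(e_n)$ is superadditive and $(e_n+\mathbb E[D_0])$ is subadditive. Hence $\gamma$ exists, is finite, and $e_n=n\gamma+O(1)$. With $Y_n=\sum_{i<n}(X_i-\gamma)$, Lemma 4.1 yields
$$\mathbb E[S_n-Y_n]=O(1),\qquad\|S_n-Y_n\|_2=O(\sqrt n).\tag{4.2}$$

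### 4.1. The infinite variance case

Esseen's concentration inequality [Ess68] states that, for $h>0$,
$$\sup_y\mathbb P[y\le Y_n\le y+h]\le C\Big(n\,\mathbb E\big[\min\big(1,(X_0-X_1)^2/h^2\big)\big]\Big)^{-1/2}.$$
If $\mathbb E[X_0^2]=\infty$, it gives $\mathbb P[|Y_n|\le K\sqrt n]\to0$ for every $K$. By (4.2), we then have $\mathbb P[S_n>y]-\mathbb P[Y_n>0]\to0$ for every $y$. This proves assertion i). ∎

### 4.2. The finite variance case

Let $\sigma_L^2=L^{-1}\operatorname{Var}S_L$. Lemma 4.1 gives $|\sigma_{kL}-\sigma_L|\le C/\sqrt L$ for all $k$ and $L$. Comparing $\sigma_L$ and $\sigma_{L'}$ with $\sigma_{LL'}$ shows that $\sigma_L$ converges to a limit $\sigma$.

Assume that $\sigma>0$ and $\lambda=0$. By (4.2), $\mathbb E[S_n]=O(1)$ and $\|S_n\|_2=O(\sqrt n)$. For fixed $L$, Lemma 4.1 writes $S_n$ as a sum of $\lfloor n/L\rfloor$ centered i.i.d. variables of variance $L\sigma_L^2$, plus an error of $L^2$ norm at most $C\sqrt{n/L}+C_L$. Letting $n\to\infty$ and then $L\to\infty$, we find that $S_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. Thus A3 holds with $\rho=1/2$, and Section 3 applies.

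By (3.5), it remains to show that $\sqrt{1-s}\,U(s)$ has a finite positive limit.

*Step 1: a lower bound on $U$.* By (1.1) and the independence of the letters after $\tau_j$,
$$\mathbb P[\tau_j\le N]\,\min_{k\le N}\mathbb P[S_k\le j/2]\le\mathbb P[S_N\le-j/2].$$
Take $j=\lceil K\sqrt N\rceil$ with $K$ large. Chebyshev's inequality gives $\mathbb P[\tau_j\le N]\le1/2$, so that $U_j(1-1/N)\ge N/C$. Since $U_j\le jf(1)U$, we obtain
$$U(s)\ge C^{-1}(1-s)^{-1/2}.\tag{4.3}$$

*Step 2: a weighted cyclic identity.* Let $\Lambda(w)$ be the logarithm of the spectral radius of the product associated with $w$, and let $\Lambda_n=\log\varrho(M_{0,n})$. By (3.7), $\|\Lambda_n\|_2=O(\sqrt n)$ and $\mathbb E[\Lambda_n^+]\sim\sigma\sqrt{n/2\pi}$. Moreover,
$$\frac1n\,\mathbb E[\Lambda_n^+;G_n^c]\le C\Big(\frac{p_n-\mathbb P[G_n]}n\Big)^{1/2}.$$
By (3.4), this sequence is square summable, so its generating function is $o((1-s)^{-1/2})$. Applying (3.3) to $F=\Lambda^+$, we get
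$$\Sigma(s):=\sum_{j\ge1}\pi^{\otimes j}\Big[\frac{\Lambda(w_1\cdots w_j)}j\,s^{|w_1|+\dots+|w_j|}\Big]\sim\frac{\sigma}{\sqrt{2(1-s)}}.\tag{4.4}$$

*Step 3: comparison of $\Sigma$ and $U$.* Recall that $g(w)=I(0,|w|)$. By (1.1) and (3.1),
$$\sum_{i\le j}g(w_i)\le\Lambda(w_1\cdots w_j)\le\sum_{i\le j}\big(g(w_i)+c\big).\tag{4.5}$$
The lower bound gives $\Sigma(s)\ge\pi[g\,s^{|w|}]\,U(s)$. With (4.3) and (4.4), this shows that $\pi[g]<\infty$.

By (3.1), $\Lambda(w_1\cdots w_j)$ is within $c$ of the log-norm of the product. Kingman's subadditive theorem and (4.5) then show that $\Lambda(w_1\cdots w_j)/j$ converges in $L^1$ to a constant $h\in(0,\infty)$.

The $j$-th term of $\Sigma(s)$ thus differs from $h\varphi(s)^j$ by at most some $\varepsilon_j\to0$, uniformly in $s$. By (4.5), the difference is also at most $C\varphi(s)^{j-1}$. Bounding it by the geometric mean of these two quantities, and summing over $j$, gives $\Sigma(s)=hU(s)+o(U(s))$. By (4.4),
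$$U(s)\sim\frac{\sigma}{h\sqrt{2(1-s)}}.$$
This proves assertion ii). ∎

## 5. Applications to finite and infinite sets of types

### 5.1. The finite dimensional case

**Corollary 5.1.** *Let $\mathbb X$ be finite. Assume that $M_0$ almost surely has finite entries and no zero row, that some $M_{0,r}$ has only positive entries with positive probability, and that $\mathbb E[\zeta_0^2]<\infty$.*

*i) If $\mathbb E[X_0^2]<\infty$, $\lambda=0$ and $\sigma>0$, then $\sqrt n\,\mathbb P_x[Z_n\ne0]$ has a finite positive limit for every $x$.*

*ii) Suppose that $X_0$ is in the domain of attraction of a strictly stable variable $Y$ of index $\alpha$, and that one of the following holds:*

- *$\alpha\in(1,2)$, $\lambda=0$ and $\mathbb E[\zeta_0X_0^+]<\infty$;*
- *$\alpha\in(0,1)$, $Y$ takes both signs, and $\mathbb E[\zeta_0\mid X_0]$ is bounded.*

*Then the conclusions of Theorem 2.2 hold with $\rho=\mathbb P[Y>0]$.*

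*Proof.* If all entries of $M_{0,r}$ are at least $\varepsilon$, then $m_{0,n}(x)\ge\varepsilon\max_y m_{r,n}(y)$ for every $x$. This gives A2.

In case ii), the walk $Y_n$ of Section 4 converges in law to $Y$ after rescaling, with no further centering. Indeed, it is centered when $\alpha>1$, and the drift $n\gamma$ is negligible when $\alpha<1$. Hence Theorem 2.3 gives A3 in all cases.

Assumption A4 follows from the criteria stated after it, using the Cauchy–Schwarz inequality in case i). ∎

Case i) allows zero entries, as in Leslie matrices, and unbounded ratios between entries. Both are excluded in [LPP18, VD18].

### 5.2. Extension in infinite dimension

Suppose that there are a probability measure $\nu$ on $\mathbb X$, an integer $r\ge1$ and constants $\varepsilon,d>0$ such that

- with positive probability, $M_{0,r}(x,\cdot)\ge\varepsilon\nu$ for all $x$;
- almost surely, $\nu(m_{0,n})\ge d\,\|M_{0,n}\|$ for all $n$.

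On the first event, $m_{0,n}(x)\ge\varepsilon\,\nu(m_{r,n})\ge\varepsilon d\,\|M_{r,n}\|$, so A2 holds. Such pairs of conditions were used for non-conservative semigroups in [CV16, BCG20]. The resulting reverse form of submultiplicativity appears for random products in [Lig23], where infinite Leslie matrices are also studied.

For example, let $\mathbb X=\{0,1,2,\dots\}$ be a set of ages. In environment $\xi_n$, an individual of age $x$ has a Poisson number of children of age $0$, with mean $f_x(\xi_n)$. Independently, it reaches age $x+1$ with probability $s_x(\xi_n)$. Assume that $f_x$ and $s_x$ are nonincreasing in $x$, with $0<\inf_x f_x\le f_0<\infty$.

Then A1 holds. By induction, each $m_{k,n}$ is nonincreasing in $x$, so the two conditions above hold with $\nu=\delta_0$, $r=1$ and $d=1$. Moreover $\eta_0\le e^{2\kappa_0}$.

Suppose that the ratio $e^{\kappa_0}=(f_0+s_0)/\inf_x(f_x+s_x)$ is bounded by a deterministic constant. Then $\zeta_0$ is bounded, and Spitzer's condition A3 alone gives
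$$\mathbb P_x[Z_n\ne0]\sim\theta(x)\,n^{\rho-1}\ell(n).$$
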